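\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of ergodicity on $\Z^d$-covers]{A short proof of ergodicity
for $\Z^d$-covers of half-translation surfaces with vanishing Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek and Schmoll proved that a connected $\Z^d$-cover of a compact
(half-)translation surface is ergodic in almost every direction if it is defined by
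classes in an invariant subbundle with zero Lyapunov exponents. We give a shorter
proof. Equidistribution of Teichm\"uller geodesics is replaced by a count of saddle
connections. Interval exchanges and essential values are replaced by Lebesgue's
density theorem and the connectedness of one limit cover.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodic Eaton lenses and $\Z^d$-covers}
An \emph{Eaton lens} is a round lens that reverses the direction of the light rays
entering it. Light of a fixed slope in a periodic array of such lenses is modelled
by a directional foliation on a $\Z^2$-cover of a half-translation torus. In
\cite{FS} Fr\k{a}czek and Schmoll showed that the rays are typically confined to
strips, and that there are nevertheless curves of arrays along which the motion is
almost surely ergodic. The second discovery rests on their main theorem.

\begin{theorem}[{\cite[Theorem 1.5]{FS}}]\label{thm:quad}
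Suppose that the Kontsevich--Zorich cocycle of a compact connected half-translation
surface $(X,q)$ has only zero Lyapunov exponents. If $\wt X$ is a connected
$\Z^d$-cover of $X$, then the foliation of $\wt X$ in direction $\theta$ is ergodic
for a.e.\ $\theta$.
\end{theorem}

They obtain it from a more general statement about translation surfaces. The
notation is recalled in Section~\ref{sec:erg}.

\begin{theorem}[{\cite[Theorem 4.6]{FS}}]\label{thm:V}
Let $\mathcal M$ be the $\SL_2(\R)$-orbit closure of a compact connected translation
surface $(M,\omega)$. Let $\mathcal V$ be a continuous $\SL_2(\R)$-invariant
subbundle of the homology bundle over $\mathcal M$ with only zero Lyapunov exponents.
If $\gamma\in(\mathcal V_\omega\cap H_1(M,\Z))^d$ and the cover $\wt M_\gamma$ is
connected, then the flow on $\wt M_\gamma$ in direction $\theta$ is ergodic for
a.e.\ $\theta$.
\end{theorem}

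The proof in \cite{FS} starts from a theorem of Forni, Matheus and Zorich
\cite{FMZ}, by which the Hodge norms of the classes $\gamma_i$ are constant along the
orbit of $\omega$. It then uses the Kerckhoff--Masur--Smillie theorem \cite{KMS} and
the Birkhoff genericity theorem of Chaika and Eskin \cite{CE}, which depends on
\cite{EM,EMM}. These feed two lemmas of \cite{FH} that produce balanced induced
interval exchanges. Finally the flow is represented over a skew product, and
Rokhlin towers and a criterion from \cite{CF} are used to compute its essential
values. An independent unpublished result of Avila, Delecroix, Hubert and Matheus is
reported in \cite{FS}. We know of no other published proof.

In this paper we prove both theorems in full. We keep the first step, from exponents
to norms, and use none of the later ones.

\subsection*{Reduction to one limit surface}
The core of the argument is a criterion for a single direction.

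\begin{theorem}\label{thm:crit}
Let $\wt M_\gamma$ be a connected $\Z^d$-cover of a compact translation surface
$(M,\omega)$. Assume that for some sequence $t_n\to+\infty$
\begin{itemize}
\item[(i)] $g_{t_n}\omega$ converges in its stratum to a surface without vertical
saddle connections;
\item[(ii)] $\sup_n\|\gamma_i\|_{g_{t_n}\omega}<\infty$ for $1\le i\le d$.
\end{itemize}
Then the vertical flow on $\wt M_\gamma$ is ergodic.
\end{theorem}

Condition (ii) lets us view all the renormalized covers on one connected surface.
Lebesgue density shows that an invariant set becomes almost full or almost empty near
each regular point of that surface, and connectedness forces the same alternative
everywhere. Condition (i) is supplied by Masur's quadratic bound on the number of
saddle connections.

\begin{proposition}\label{prop:limit}
Let $(M,\omega)$ be a compact translation surface. For a.e.\ $\theta$ there are times
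$t_n\to+\infty$ such that $g_{t_n}r_\theta\omega$ converges in its stratum to a surface
without vertical saddle connections.
\end{proposition}

Together the two results give the following, in which no invariant measure on moduli
space appears.

\begin{corollary}\label{cor:bdd}
Let $(M,\omega)$ and $(X,q)$ be compact and connected.
\begin{itemize}
\item[(a)] If $\wt M_\gamma$ is connected and the Hodge norms of
$\gamma_1,\dots,\gamma_d$ are bounded along $\SL_2(\R)\omega$, then the flow on
$\wt M_\gamma$ is ergodic in a.e.\ direction.
\item[(b)] If each class in $H_1(X,\R)$ has bounded Hodge norm along $\SL_2(\R)q$,
then on every connected $\Z^d$-cover of $X$ the foliation is ergodic in a.e.\
direction.
\end{itemize}
\end{corollary}

Several of the ideas have predecessors. Theorem~\ref{thm:crit} is modelled on Masur's
criterion \cite{Ma92}, whose proof also compares nearby leaves on a limit surface.
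Hooper and Trevi\~no \cite[Theorem 1]{HT} deduced ergodicity from accumulation at a
\emph{connected} cover, in the setting of finite covers of finite area surfaces.
Ergodicity results in infinite area based on renormalization include
\cite{CF,Ho,HW}. The observation that bounded integral classes are constant along a
subsequence is also used in \cite{FS}. Discarding directions close to saddle
connections by counting, as in Proposition~\ref{prop:limit}, is a method of
Boshernitzan \cite{Bo} and Vorobets \cite{Vo}. What we contribute is the direct
density argument in infinite area, and the observation that it needs nothing beyond
(i) and (ii).

\section{Ergodic foliations on planes from pillowcase covers}\label{sec:pillow}

Taking Corollary~\ref{cor:bdd} for granted, we first treat the surfaces used for
Eaton lenses. This section is not needed for Theorems~\ref{thm:quad}
and~\ref{thm:V}. The \emph{pillowcase} $\mathcal P$ is the quotient of
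$(\C/\Z^2,dz^2)$ by $z\mapsto-z$, a sphere with four simple poles.

\begin{corollary}[{cf.\ \cite[Corollary 2.1]{FS}}]\label{cor:pillow}
Let $X\to\mathcal P$ be a finite connected cover whose branch values lie in a set $B$
of three poles, and let $q$ be the pulled back differential. Then on every connected
$\Z^d$-cover of $X$ the foliation is ergodic in a.e.\ direction.
\end{corollary}

\begin{proof}
For $g\in\SL_2(\R)$, regard $\mathcal P$ and $g\mathcal P$ as two complex structures on
one sphere. There is a biholomorphism $\mathcal P\to g\mathcal P$ fixing $B$ pointwise.
It is isotopic to the identity relative to $B$, because a sphere with three marked
points has trivial pure mapping class group. Lifting the isotopy gives a
biholomorphism $X\to gX$ isotopic to the identity. So the Hodge norm on $H_1(X,\R)$
does not depend on $g$, and Corollary~\ref{cor:bdd}(b) applies.
\end{proof}

The rigidity used here is well known, and it accounts for the zero exponents of such
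covers found in \cite{GH}. The ergodic planes and lens arrays of
\cite[Theorems 1.3 and 1.4]{FS} are obtained from Corollary~\ref{cor:pillow} by
explicit plane geometry, which we do not repeat. Thus these applications need neither
Lyapunov exponents nor the results of \cite{CE,EM,EMM,FMZ}.

\section{Ergodicity of flows and foliations on $\Z^d$-covers}\label{sec:erg}

\subsection{Covers and Hodge norms}
Let $(M,\omega)$ be a compact connected translation surface, scaled so that its area
measure $\mu_\omega$ has mass one. We write $\Sigma$ for the set of zeros and call the
other points \emph{regular}. On a torus we mark one point and count it as a zero.

We identify $H_1$ with $H^1$ by Poincar\'e duality. The \emph{Hodge norm}
$\|\xi\|_\omega$ is the $L^2$-norm of the harmonic representative of $\xi$. It depends
only on the complex structure, and varies continuously over Teichm\"uller space.

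A tuple $\gamma\in H_1(M,\Z)^d$ defines a homomorphism
$\langle\gamma,\cdot\,\rangle:H_1(M,\Z)\to\Z^d$, and hence a $\Z^d$-cover
$p:\wt M_\gamma\to M$. The cover is connected exactly when the homomorphism is onto.
The deck action is written $x\mapsto m\cdot x$. Forms and measures lifted to a cover
keep their names. A flow or foliation is \emph{ergodic} if every measurable union of
its leaves is null or conull.

\subsection{The Teichm\"uller flow and zero exponents}
The group $\SL_2(\R)$ acts by postcomposition with the flat charts. So $g\omega$ has
the same underlying topological surface and the same area measure as $\omega$. Put
$g_t=\operatorname{diag}(e^t,e^{-t})$ and $r_\theta\omega=e^{i\theta}\omega$. Then
$g_t\omega$ has the same vertical leaves as $\omega$, while horizontal lengths are
multiplied by $e^t$. The flow of $\omega$ in direction $\theta$ is the vertical flow
of $r_{\pi/2-\theta}\omega$.

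We use three standard facts about compact translation surfaces; see \cite{MT} for
background.
\begin{itemize}
\item[(F1)] If there is no vertical saddle connection, then every infinite vertical
half-leaf is dense.
\item[(F2)] The unit area surfaces of a stratum with no saddle connection shorter than
$\varepsilon$ form a compact set. A saddle connection persists under small
deformations in the stratum, and its holonomy varies continuously.
\item[(F3)] If $(M_n,\omega_n)\to(N,\eta)$ in a stratum, then for large $n$ there are
orientation preserving diffeomorphisms $\phi_n:N\to M_n$, taking zeros to zeros, such
that $\phi_n^*\omega_n\to\eta$ smoothly and the pulled back complex structures converge
to that of $N$. (These come from a smooth local trivialization of the universal
family.)
\end{itemize}
Beyond these we quote two theorems.

\begin{theorem}[Masur \cite{Ma90}]\label{thm:count}
For every compact translation surface there is $C>0$ such that, for all $R>0$, at most
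$CR^2$ saddle connections have length at most $R$.
\end{theorem}

The Kontsevich--Zorich cocycle is parallel transport in the homology bundle along
$(g_t)$, measured in the Hodge norm.

\begin{theorem}[{Forni--Matheus--Zorich \cite[Theorem 3]{FMZ}; see also
\cite[\S2]{AEM}}]\label{thm:FMZ}
Let $\nu$ be an ergodic $\SL_2(\R)$-invariant probability measure on a stratum. Let
$\mathcal V$ be a continuous $\SL_2(\R)$-invariant subbundle of the homology bundle
over $\operatorname{supp}\nu$ whose Lyapunov exponents with respect to $\nu$ are zero.
Then $\|\xi\|_{g\eta}=\|\xi\|_\eta$ for all $\eta\in\operatorname{supp}\nu$,
$\xi\in\mathcal V_\eta$ and $g\in\SL_2(\R)$.
\end{theorem}

Here continuity extends the conclusion from $\nu$-a.e.\ $\eta$ to the whole support.

In Theorem~\ref{thm:V} the exponents are taken with respect to the affine measure
$\nu_{\mathcal M}$, whose support is $\mathcal M$. For a half-translation surface
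$(X,q)$, let $\pi:(M,\omega)\to(X,q)$ be the orientation cover, with $M=X$ if $q$ is a
square. The exponents of $(X,q)$ are by definition those of the continuous invariant
subbundle $\mathcal H_1^+$ with fibre $\pi^*H^1(X,\R)$ at $\omega$. Since $\pi$ is
holomorphic for each of the deformed structures,
\begin{equation}\label{eq:pull}
\|\pi^*\xi\|_{g\omega}=\sqrt{\deg\pi}\;\|\xi\|_{gq}
\qquad\text{for }\xi\in H^1(X,\R),\ g\in\SL_2(\R).
\end{equation}

We now deduce the main theorems from Theorem~\ref{thm:crit} and
Proposition~\ref{prop:limit}, which are proved afterwards.

\begin{proof}[Proof of Corollary~\ref{cor:bdd}]
(a) For a.e.\ $\theta$ the surface $r_{\pi/2-\theta}\omega$ satisfies (i) of
Theorem~\ref{thm:crit}, by Proposition~\ref{prop:limit}. It satisfies (ii) by
assumption.

(b) Let $\wt X$ be given by a surjection $\rho:H_1(X,\Z)\to\Z^d$. The image $\Gamma$ of
$\rho\circ\pi_*:H_1(M,\Z)\to\Z^d$ contains $2\Z^d$, so $\Gamma\cong\Z^d$. The
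surjection $\rho\circ\pi_*$ onto $\Gamma$ therefore defines a connected $\Z^d$-cover
$\wt M$ of $M$. Its defining classes lie in $\pi^*H^1(X,\R)$, so by \eqref{eq:pull}
part (a) applies to it. The map $\pi$ lifts to a branched covering $\wt M\to\wt X$ that
preserves directions. A measurable union of leaves in $\wt X$ pulls back to one in
$\wt M$, so ergodicity descends to $\wt X$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quad} and~\ref{thm:V}]
Theorem~\ref{thm:FMZ} for $\mathcal V$ gives the hypothesis of
Corollary~\ref{cor:bdd}(a), which proves Theorem~\ref{thm:V}. Theorem~\ref{thm:FMZ} for
$\mathcal H_1^+$, with \eqref{eq:pull}, gives the hypothesis of
Corollary~\ref{cor:bdd}(b), which proves Theorem~\ref{thm:quad}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}
Let $v$ run over the holonomies of the saddle connections of $\omega$, and let $C$ be
as in Theorem~\ref{thm:count}. Partial summation gives
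$\sum_{|v|\le R}|v|^{-1}\le 2CR$. For fixed $v$, the set of $\theta\in[0,2\pi)$ with
$|\re(e^{i\theta}v)|<a$ has measure at most $2\pi a/|v|$. Hence for $0<a\le b$
\begin{equation}\label{eq:box}
\Leb\big\{\theta:\ |\re(e^{i\theta}v)|<a,\ |\im(e^{i\theta}v)|<b
\text{ for some }v\big\}
\le\sum_{|v|\le 2b}\frac{2\pi a}{|v|}\le 8\pi Cab.
\end{equation}

For $0<\varepsilon<1$, let $K_\varepsilon$ consist of the unit area surfaces in the
stratum that have no saddle connection with holonomy in the open set
\[
\bigcup_{k\ge0}\big\{z\in\C:\ |\re z|<\varepsilon4^{-k},\ |\im z|<2^k\big\}.
\]
This set contains the open disc of radius $\varepsilon$, so $K_\varepsilon$ is compact
by (F2). It also contains the imaginary axis, so no surface in $K_\varepsilon$ has a
vertical saddle connection.

For $t\ge0$ apply \eqref{eq:box} with $a=e^{-t}\varepsilon4^{-k}$ and $b=e^t2^k$, and
sum over $k$. We get
\[
\Leb\{\theta:\ g_tr_\theta\omega\notin K_\varepsilon\}\le16\pi C\varepsilon .
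\]
By Fatou's lemma the same bound holds for the set of $\theta$ such that
$g_nr_\theta\omega\notin K_\varepsilon$ for all large integers $n$. For every other
$\theta$, a subsequence of $(g_nr_\theta\omega)$ converges in $K_\varepsilon$. Letting
$\varepsilon\to0$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:crit}}
Write $\wt M=\wt M_\gamma$, and let $(N,\eta)$ be the limit in (i). Take the maps
$\phi_n:N\to M$ given by (F3) and put $\eta_n=\phi_n^*(g_{t_n}\omega)$. Let $\mu_n$ be
the area measure of $\eta_n$. Then $\phi_n$ carries $\mu_n$ to $\mu_\omega$, and
$\mu_n(E)\to\mu_\eta(E)$ for every Borel set $E\subset N$.

\begin{lemma}\label{lem:lift}
After passing to a subsequence, there is a connected $\Z^d$-cover $\wt N$ of $N$ such
that every $\phi_n$ lifts to a $\Z^d$-equivariant homeomorphism $\Phi_n:\wt N\to\wt M$.
\end{lemma}

\begin{proof}
The integral classes $\phi_n^*\gamma_i$ have bounded $\eta_n$-Hodge norms by (ii).
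These norms converge to the Hodge norm of $\eta$, so the classes lie in a bounded, and
hence finite, subset of the lattice $H^1(N,\Z)$. Along a subsequence $\phi_n^*\gamma$ is
therefore constant. The cover $\wt N$ defined by this tuple is isomorphic to the
pullback of $\wt M$ by each $\phi_n$. This gives the maps $\Phi_n$, and $\wt N$ is
connected because $\wt M$ is.
\end{proof}

Let $f:\wt M\to\{0,1\}$ be the indicator function of a measurable set invariant under
the vertical flow. After a change on a null set, $f$ is Borel and constant on every
vertical leaf. We must show that $f$ is constant almost everywhere.

\medskip
\noindent\emph{Step 1: choosing a point.}
Let $(h_s)$ be the horizontal flow on $(\wt M,\omega)$. Call a regular point
$x\in\wt M$ \emph{good} if
\begin{itemize}
\item[(G1)] for every $m\in\Z^d$ we have
$\Leb\{s\in(-r,r):f(h_s(m\cdot x))\ne f(m\cdot x)\}=o(r)$ as $r\to0$;
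\item[(G2)] the sequence $\phi_n^{-1}(p(x))$ has a regular accumulation point in $N$.
\end{itemize}
Almost every point is good. For (G1) this follows from Lebesgue's density theorem on
horizontal segments and Fubini's theorem, since $\Z^d$ is countable. If (G2) fails and
$O\subset N$ is any open neighbourhood of the zeros, then $p(x)\in\phi_n(O)$ for all
large $n$. By Fatou's lemma such points $p(x)$ form a set of area at most
$\lim\mu_n(O)=\mu_\eta(O)$, which can be made arbitrarily small.

Fix a good point $x$. Since $\Z^d$ is abelian, we may compose each $\Phi_n$ with a deck
transformation without losing equivariance. By (G2), after doing so and passing to a
further subsequence, the points $x_n=\Phi_n^{-1}(x)$ converge to a regular point
$x_\infty\in\wt N$. The function $f_n=f\circ\Phi_n$ is constant on the vertical leaves
of $\eta_n$.

Let $I$ be an open $\eta$-horizontal segment centred at $x_\infty$, so short that its
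closure contains no zero. For large $n$, let $I_n$ be the $\eta_n$-horizontal segment
of the same length centred at $x_n$. By equivariance, $\Phi_n(m\cdot I_n)$ is the
$\omega$-horizontal segment of length $e^{-t_n}|I|$ centred at $m\cdot x$. So (G1)
gives, for each fixed $m\in\Z^d$,
\begin{equation}\label{eq:dens}
\ell_n(m):=\text{$\eta_n$-length of }\{y\in m\cdot I_n:f_n(y)\ne f(m\cdot x)\}
\longrightarrow0 .
\end{equation}

\medskip
\noindent\emph{Step 2: spreading along vertical leaves.}
For $a\in\{0,1\}$, let $U_a$ be the set of regular points of $\wt N$ having a
neighbourhood $W$ such that
\[
\mu_n\big(W\cap\{f_n\ne a\}\big)\longrightarrow0 .
\]
The sets $U_0$ and $U_1$ are open. They are disjoint, because
$\liminf\mu_n(W)>0$ for every nonempty open set $W$. We claim:
\begin{equation}\label{eq:claim}
\text{if the $\eta$-vertical leaf of a regular point $z$ meets $m\cdot I$, then }
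z\in U_{f(m\cdot x)} .
\end{equation}

Let $\Psi_n(s,u)$ be the point reached from $m\cdot x_n$ by following the horizontal
flow of $\eta_n$ for time $s$ and then its vertical flow for time $u$. Define $\Psi$ in
the same way from $m\cdot x_\infty$ and $\eta$. By assumption $z=\Psi(s_0,u_0)$ with
$|s_0|<|I|/2$, and the path leading to $z$ avoids the zeros. Take a small closed square
$Q$ centred at $(s_0,u_0)$, contained in $\{|s|<|I|/2\}$, on which $\Psi$ is an
embedding. By smooth dependence of flows on their vector fields, $\Psi_n$ is defined on
$Q$ for large $n$ and converges to $\Psi$ in $C^1(Q)$. Hence $\Psi_n(Q)$ contains a
fixed neighbourhood $W$ of $z$ for all large $n$. Now $\Psi_n$ is a local isometry for
the flat metric of $\eta_n$, and $f_n(\Psi_n(s,u))=f_n(\Psi_n(s,0))$ with
$\Psi_n(s,0)\in m\cdot I_n$. Therefore
\[
\mu_n\big(W\cap\{f_n\ne f(m\cdot x)\}\big)\le(\text{side of }Q)\cdot\ell_n(m),
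\]
which tends to $0$ by \eqref{eq:dens}. This proves \eqref{eq:claim}.

\medskip
\noindent\emph{Step 3: connectedness.}
Since $\eta$ has no vertical saddle connection, each regular point of $N$ lies on an
infinite vertical half-leaf. By (F1) this half-leaf crosses the projection of $I$. So
every vertical leaf in $\wt N$ meets some $m\cdot I$, and by \eqref{eq:claim} the
disjoint open sets $U_0$ and $U_1$ cover the regular part of $\wt N$. That part is
connected, being the complement of a discrete set in a connected surface. It therefore
equals $U_a$ for one value of $a$. Taking $z=m\cdot x_\infty$ in \eqref{eq:claim}, we
obtain
\[
f(m\cdot x)=a=f(x)\qquad\text{for all }m\in\Z^d.
\]

This holds for every good $x$, so $f=\bar f\circ p$ almost everywhere for some
measurable $\bar f:M\to\{0,1\}$. Now keep one good point, with its subsequence and its
value $a$. Every regular point of $N$ has a neighbourhood in which the $\mu_n$-measure
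of $\{\bar f\circ\phi_n\ne a\}$ tends to $0$. If $O$ is an open neighbourhood of the
zeros, finitely many of these neighbourhoods cover $N\setminus O$. Thus
\[
\mu_\omega\{\bar f\ne a\}=\mu_n\{\bar f\circ\phi_n\ne a\}
\le\mu_n(O)+o(1)\longrightarrow\mu_\eta(O).
\]
As $\mu_\eta(O)$ is arbitrarily small, $f=a$ almost everywhere.\qed

\subsection{Some comments on the proof}
Ergodicity of the base surface is not assumed; it comes out of Step~3. The work of
Eskin, Mirzakhani and Mohammadi \cite{EM,EMM} serves only to define the measure
$\nu_{\mathcal M}$ in the \emph{statements} of Theorems~\ref{thm:quad}
and~\ref{thm:V}. The proof works for any ergodic $\SL_2(\R)$-invariant probability
measure whose support contains $\omega$.

Theorem~\ref{thm:crit} also contains the version for individual directions in
\cite[Theorem 4.11]{FS}. There the Hodge norms are assumed constant and the
Teichm\"uller geodesic is assumed to equidistribute in $\mathcal M$. Such a geodesic
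accumulates at every rotation of $\omega$, and all but countably many of these
rotations have no vertical saddle connection.

\end{document}
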